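\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\ups}{\upsilon}
\newcommand{\Os}{\mathrm{Os}\!\!\int}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\sgn}{sgn}
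\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\LARGE\bf On degenerate thresholds in the form factor series\\[1mm] of the massless XXZ spin-1/2 chain}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The form factor series for the dynamic response functions of the massless XXZ chain consists of multidimensional $\beta$-like integrals. Kozlowski determined their singular behaviour at non-degenerate thresholds. This work extends his theorem to degenerate ones: cusps of any order on the threshold curves, inflection points of the dispersion relations, and excitations moving at the Fermi velocity. Integer edge exponents and vanishing critical exponents are also allowed. For generic analytic dispersion relations, the result applies at every point of the momentum-energy plane. At an inflection point the answer depends on the parity of the number $n$ of excitations: the term $(n^2-3)/2$ in the edge exponent is replaced by $(n^2-4)/3$ for odd $n$ and by $5n^2/16-3/2$ for even $n$. Cusps and inflection points are shown to occur in the XXZ chain near saturation.
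\end{abstract}

\tableofcontents

\section{The problem and the main result}

\subsection{The XXZ chain}

The spin chain
\begin{equation}
\mathbf H=\sum_{a}\big\{\sigma^x_a\sigma^x_{a+1}+\sigma^y_a\sigma^y_{a+1}+\cos\zeta\;\sigma^z_a\sigma^z_{a+1}\big\}-\frac{\mathsf h}{2}\sum_a\sigma^z_a
\end{equation}
is massless for $0<\zeta<\pi$ and $0<\mathsf h<\mathsf h_c=4(1+\cos\zeta)$. Its dynamic response functions are the space and time Fourier transforms of the ground state two-point functions. They are expected to have power-law singularities along certain curves of the $(k,\omega)$ plane, called thresholds.

In \cite{K18}, Kozlowski represented these functions by a series of multiple integrals over the momenta of holes, particles and bound states. The derivation uses exchanges of limits that remain unproved, but the individual integrals can be studied rigorously. This was done in \cite{K21}, whose principal result (Theorem 1.3 of the arXiv version) shows that thresholds come from excitations that all have the same velocity. With $n_r$ excitations of species $r$, the edge exponent is
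\begin{equation}\label{old}
\vartheta=\tfrac12\sum_r n_r^2-\tfrac32+\delta_++\delta_- ,
\end{equation}
where $\delta_\pm$ are the critical exponents attached to the two Fermi points.

\subsection{The contribution of this work}

The expansion in \cite{K21} needs five conditions at the threshold:
\begin{itemize}\itemsep0pt
\item[\bf i)] the total momentum has a non-zero derivative along the threshold curve;
\item[\bf ii)] the dispersion relations have non-zero curvature;
\item[\bf iii)] the common velocity differs, in absolute value, from the Fermi velocity;
\item[\bf iv)] $\vartheta\notin\N$;
\item[\bf v)] $\delta_\pm>0$.
\end{itemize}
The theorem below allows each of them to fail. When i), ii) or iii) fails, the exponent \eqref{old} changes. When iv) fails, a logarithm or a jump in a derivative appears. Condition v) is unnecessary, as was expected in \cite{K21}. The proof does not use the results of \cite{K21}.

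\subsection{The principal theorem}

Fix $\vv>0$, $\tau\in(0,1)$, signs $\zeta_1,\dots,\zeta_\ell$ and smooth real functions $u_1,\dots,u_\ell$ on $\R$. No convexity is assumed. Each coordinate $p_i$ of $p\in\R^N$ belongs to a species $r(i)\in\{1,\dots,\ell\}$ and has the \emph{velocity} $u'_{r(i)}(p_i)$. Set
\begin{gather}
P(p)=\sum_i\zeta_{r(i)}p_i,\qquad E(p)=\sum_i\zeta_{r(i)}u_{r(i)}(p_i),\qquad V(p)=\prod_{i<i',\ r(i)=r(i')}(p_i-p_{i'})^2,\\
\zz_\ups=\omega-E(p)+\ups\vv\,\big(k-P(p)\big),\qquad \ups=\pm .
\end{gather}
Let $\Delta_\pm\ge0$ be smooth on $\R^N$ and, for $z=(z_+,z_-)\in(0,\infty)^2$, let
\begin{equation}\label{class}
\mathscr G(p,z)=\Delta_+\Delta_-\,g_0(p)+\Delta_-\,g_+(p,z_+)z_+^{1-\tau}+\Delta_+\,g_-(p,z_-)z_-^{1-\tau}+g_{+-}(p,z)(z_+z_-)^{1-\tau}.
\end{equation}
The four functions $g$ are real and smooth, and vanish for $p$ outside a compact set $\mathcal K$. All their derivatives with respect to $\partial_{p_i}$ and $z_\pm\partial_{z_\pm}$, including those of order zero, are bounded for bounded $z$. For $N\ge2$, the data of \cite[Theorem 1.3]{K21} take this form once $\mathscr G$ is extended by zero and $u_r$, $\sqrt{\Delta_\pm}$ are extended smoothly. The object of study is
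\begin{equation}\label{S}
\cS(k,\omega)=\int_{\R^N}V(p)\,\mathscr G(p,\zz_+,\zz_-)\prod_{\ups=\pm}\Xi(\zz_\ups)\,\zz_\ups^{\Delta_\ups(p)-1}\,\dd p ,
\end{equation}
with $\Xi$ the Heaviside function.

Where $\Delta_\ups=0$, the factor $\Delta_\ups\Xi(z)z^{\Delta_\ups-1}=\partial_z[\Xi(z)z^{\Delta_\ups}]$ is read as a Dirac mass; see \eqref{box} for the precise definition. If $\Delta_\pm>0$, then \eqref{S} is an absolutely convergent integral away from the thresholds. If $\Delta_\pm>0$ almost everywhere, the convention has no effect for almost every $(k,\omega)$.

\begin{defin}\label{crit}
A configuration $p^0\in\mathcal K$ is \emph{critical} for $(k,\omega)$ if all its velocities have the same value $w_0$, and either $\zz_+=\zz_-=0$, or $w_0=\sigma\vv$ and $\zz_{-\sigma}=0<\zz_\sigma$ for a sign $\sigma$.
\end{defin}

Let $p^0$ be critical for $(P_0,E_0)$. A \emph{cluster} $c$ is a maximal set of coordinates of $p^0$ with the same species and the same value $k_c$. Write $N_c$ for its size, and $u_c$, $\zeta_c$ for its dispersion relation and sign. Its \emph{order} $m_c\ge2$ is defined by
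\begin{equation}
u_c'(k_c+y)=w_0+a_c\,y^{m_c-1}+O(y^{m_c}),\qquad a_c\ne0 .
\end{equation}
When $m_c=2$, let $\kappa_c(w)$ be the solution of $u_c'(\kappa)=w$ near $k_c$. If all orders equal $2$, put
\begin{equation}\label{PA}
\cP(w)=\sum_cN_c\zeta_c\,\kappa_c(w).
\end{equation}
Suppose instead that $m_1=3$, that $N_1=2\nu$ is even, and that the other orders equal $2$. For $a_1(w-w_0)>0$, the equation $u_1'(\kappa)=w$ then has two solutions $\kappa^\pm(w)$ near $k_1$, and we put
\begin{equation}\label{PB}
\cP(w)=\nu\zeta_1\big[\kappa^+(w)+\kappa^-(w)\big]+\sum_{c\ne1}N_c\zeta_c\,\kappa_c(w).
\end{equation}
In both cases $\cP$ is said to be \emph{of finite order} if, as $\eta\to0$,
\begin{equation}\label{order}
\cP(w_0+\eta)-P_0\sim\beta\,\eta^{j-1}\qquad\text{for some }\beta\neq0\text{ and some integer }j\ge2 .
\end{equation}

\begin{defin}\label{types}
We consider five types of critical configurations. In the first four, $\zz_+=\zz_-=0$.
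\begin{itemize}\itemsep1pt
\item[\bf A] (ordinary point or cusp). All $m_c=2$, $w_0\ne\pm\vv$, and \eqref{PA} is of finite order.
\item[\bf S] (sonic point). All $m_c=2$, $w_0=\sigma\vv$, and \eqref{PA} is of finite order.
\item[\bf B] (balanced inflection). $m_1=3$, $N_1=2\nu$, the other orders equal $2$, $w_0\neq\pm\vv$, and \eqref{PB} is of finite order.
\item[\bf I] (isolated inflection or flat point). $3\le m=\max_c m_c<\infty$, $w_0\ne\pm\vv$, and the origin is the only real critical point of
\begin{equation}\label{Phi0}
\Phi_0(y,\eta)=\sum_c\frac{\zeta_ca_c}{m_c}\sum_{i\in c}y_i^{m_c}-\eta\sum_{c:\,m_c=m}\zeta_c\sum_{i\in c}y_i .
\end{equation}
\item[\bf H] (sonic half-line). All $m_c=2$, $w_0=\sigma\vv$ and $\zz_{-\sigma}=0<\zz_\sigma$.
\end{itemize}
\end{defin}

The condition on \eqref{Phi0} holds when a single cluster has order $m$ and either $m$ is even or the size of that cluster is odd. Indeed, at a critical point the $y_i$ of that cluster have equal $(m-1)$-th powers and sum to zero, so they vanish.

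Put $\delta_\pm=\Delta_\pm(p^0)$ and $\delta=\delta_++\delta_-$. Let $V_0(y)$ be the product of the $(y_i-y_{i'})^2$ over pairs in the same cluster, and let $V_*>0$ be the product of the non-zero factors of $V(p^0)$. With $G$ the Barnes function and principal branches for all powers, define
\begin{gather}
Q=\frac12\sum_{c:\,m_c=2}N_c^2,\qquad M=\prod_{c:\,m_c=2}\frac{(2\pi)^{N_c/2}G(N_c+2)}{(\ii\zeta_ca_c)^{N_c^2/2}},\qquad \Lambda=\prod_{\ups=\pm}\Big(\ii\,\frac{\vv-\ups w_0}{2\vv}\Big)^{-\delta_\ups},\\
\mathcal N=\frac{g_0(p^0)V_*}{4\pi\vv}\,\Gamma(1+\delta_+)\Gamma(1+\delta_-),\qquad B_\pm(s)=\frac1j\,\Gamma\Big(\frac sj\Big)\Big(-\ii\,\frac{(\pm1)^j\beta}{j}\Big)^{-s/j}.
\end{gather}
Each type has an edge exponent $\vartheta$ and a range of admissible gains $\gamma>0$ for the remainder:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|l|l}
&\vartheta&\gamma\\\hline
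\mathbf A&Q+\delta-2+1/j&\gamma\le1-\tau,\quad\gamma<2/\mathrm{lcm}(2,j)\\
\mathbf S&Q+\delta-2+(1-\delta_\sigma)/j&\gamma\le(1-\tau)(1-1/j),\quad\gamma<1/j\\
\mathbf B&Q+\delta-2+\nu^2+(\nu^2+2)/(2j)&\gamma<1-\tau,\quad\gamma<1/(4j)\\
\mathbf I&\sum_cN_c^2/m_c+\delta-1-1/m&\gamma\le1-\tau,\quad\gamma<2/\mathrm{lcm}(2,m_1,m_2,\dots)\\
\mathbf H&Q+\delta_{-\sigma}-1&\gamma\le1-\tau
\end{array}
\end{equation}
The corresponding amplitudes $\cA$ are
\begin{align}
\mathbf A:\quad&\mathcal N\Lambda M\,\big[B_+(1)+B_-(1)\big],\label{AA}\\
\mathbf S:\quad&\mathcal NM\,(2\vv)^{\delta_\sigma}\ee^{-\ii\pi\delta_{-\sigma}/2}\sum_{\epsilon=\pm}\ee^{\ii\pi\sigma\epsilon\delta_\sigma/2}B_\epsilon(1-\delta_\sigma),\label{AS}\\
\mathbf B:\quad&\mathcal N\Lambda M\binom{2\nu}{\nu}(2\pi)^\nu G(\nu+2)^2\Big(\frac4{|a_1|^3}\Big)^{\nu^2/2}B_{\sgn a_1}\Big(1+\frac{\nu^2}2\Big),\label{AB}\\
\mathbf I:\quad&\mathcal N\Lambda\;\Os_{\R^{N+1}}V_0(y)\,\ee^{-\ii\Phi_0(y,\eta)}\,\dd y\,\dd\eta,\label{AI}\\
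\mathbf H:\quad&V_*M\,\Gamma(1+\delta_{-\sigma})\,\ee^{-\ii\pi\delta_{-\sigma}/2}\,\zz_\sigma^{\delta_\sigma-1}\big[\delta_\sigma g_0(p^0)+\zz_\sigma^{1-\tau}g_\sigma(p^0,\zz_\sigma)\big].\label{AH}
\end{align}
The sum in \eqref{AS} is an entire function of $\delta_\sigma$. The oscillatory integral in \eqref{AI} is defined in Lemma \ref{Os}. Finally, for real $\xx\ne0$, let
\begin{equation}\label{profile}
\mathfrak S_\vartheta(\cA;\xx)=\begin{cases}\dfrac{\Gamma(-\vartheta)}{\pi}\,\re\big[\cA\,(-\ii\xx)^\vartheta\big],&\vartheta\notin\N,\\[3mm]
-\dfrac{\xx^\vartheta}{\pi\,\vartheta!}\,\re\Big[\ii^\vartheta\cA\Big(\ln|\xx|-\dfrac{\ii\pi}2\sgn\xx\Big)\Big],&\vartheta\in\N=\{0,1,\dots\}.\end{cases}
\end{equation}
This function is not smooth at $\xx=0$ unless $\cA=0$.

\begin{theorem}\label{main}
Let $(P_0,E_0)\in\R^2$.

\smallskip\noindent{\bf a) The regular case.} If no configuration is critical for $(P_0,E_0)$, then $\cS$ is smooth in $(k,\omega)$ near this point.

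\smallskip\noindent{\bf b) The singular case.} Assume that every configuration critical for $(P_0,E_0)$ is of one of the five types. Then there are finitely many of them, and none is critical for $(P_0,E_0+\xx)$ when $\xx\neq0$ is small. There is a function $\mathfrak r$, smooth near $0$, such that as $\xx\to0$
\begin{equation}\label{expansion}
\cS(P_0,E_0+\xx)=\mathfrak r(\xx)+\sum_{p^0\ \mathrm{critical}}\Big\{\mathfrak S_\vartheta(\cA;\xx)+O\big(|\xx|^{\vartheta+\gamma}\big)\Big\}.
\end{equation}
Here $\vartheta$, $\gamma$ and $\cA$ are given, for each $p^0$, by \eqref{table}--\eqref{AH}. If $\vartheta+\gamma\in\N$, the remainder has an extra factor $|\ln|\xx||$.
\end{theorem}

\subsection{Outline of the paper}

Section \ref{sec2} compares Theorem \ref{main} with the non-degenerate result and applies it to generic dispersion relations. Section \ref{sec3} exhibits degenerate thresholds in the XXZ chain. The technical work is in the appendices. Appendix \ref{appA} fixes notation and Appendix \ref{appB} contains general results on oscillatory integrals. Appendix \ref{appC} treats the dispersion relations of the chain. Theorem \ref{main} is proved in Appendix \ref{appD}, using model integrals evaluated in Appendix \ref{appE}.

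\subsection{Earlier work}

\subsubsection{Heuristic and kinematic approaches}

Edge exponents at ordinary thresholds were predicted by mobile impurity models; see the review \cite{ISG}, and \cite{PWA} for the lattice. These calculations are done at large time and then Fourier transformed, an order of operations that is also followed here. T.~Barnes \cite{Bar} described cusps and caustics in the continua of non-interacting magnons, and noted that the two-magnon density of states is exceptional at twice the inflection momentum. Degenerate critical points also underlie the higher-order Van Hove singularities of band theory \cite{CB}. Such densities of states contain neither the Vandermonde factor nor the variable powers of $\zz_\pm$ present in \eqref{S}.

\subsubsection{Exact approaches}

One-particle edge exponents were derived from form factors in \cite{KKMST} for the Bose gas. The closest work is \cite{K21}, from which I take the class \eqref{class} and the equal-velocity description of thresholds. The companion paper \cite{K19} studies space-time asymptotics away from the Fermi velocity. I know of no later strengthening of \cite[Theorem 1.3]{K21}.

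The scaling analysis of quasi-homogeneous phases is classical \cite{AGV}, and so is the use of the vector fields $z\partial_z$ at a boundary \cite[Chapter 18]{Hor}. At fixed $\eta$, the integral over a cluster of order $3$ in \eqref{AI} is a Hankel determinant of derivatives of the Airy function. Its leading asymptotics oscillate for odd size and do not for even size \cite{Cla,Dea}. This is the known counterpart of the distinction between types I and B, although those results are not used below.

\section{Consequences of the principal theorem}\label{sec2}

\subsection{Non-degenerate thresholds}

In the setting of \cite[Theorem 1.3 b)]{K21} there is one critical configuration. It is of type A with $j=2$, and its clusters are the species. Hence $V_*=1$, the exponent is \eqref{old}, and $\gamma=1-\tau$ is admissible. Since $B_+(1)+B_-(1)=\sqrt{2\pi/|\beta|}\,\ee^{\ii\pi\sgn(\beta)/4}$, for $\vartheta\notin\N$ and $\pm\xx>0$ one gets
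\begin{equation}\label{recover}
\mathfrak S_\vartheta(\cA;\xx)=\mathcal N|\Lambda M|\sqrt{\frac{2\pi}{|\beta|}}\;\Gamma(-\vartheta)\frac{\sin\pi\nu_\pm}{\pi}\,|\xx|^\vartheta,\qquad
\nu_\pm=\sum_{\pm\zeta_ca_c>0}\!\frac{N_c^2}{2}-\frac{1\pm\sgn\beta}4+\!\!\sum_{\pm(\vv-\ups w_0)>0}\!\!\delta_\ups .
\end{equation}
This is the formula of \cite{K21}, now valid for $\delta_\pm\ge0$.

The logarithm in the remainder for $\vartheta+1-\tau\in\N$ is absent from the statement in \cite{K21}, but it cannot be dropped. Keep only the term $g_+$ in \eqref{class}, with $g_+$ independent of $z_+$ and $g_+(p^0)\neq0$. The integrand is then of pure $g_0$ form, with $\Delta_+$ replaced by $\Delta_++1-\tau$. By Theorem \ref{main}, $\cS$ contains a multiple of $\xx^{\vartheta+1-\tau}\ln|\xx|$. Its coefficient is non-zero if, for instance, $w_0>\vv$ and $\delta_-$ is irrational.

\subsection{Generic dispersion relations}

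\begin{cor}
Assume that, on the range of momenta allowed by $\mathcal K$, the $u_r$ are real analytic and the zeroes of the $u_r''$ are simple. Assume that the velocities at all these zeroes are pairwise distinct and different from $\pm\vv$, and that none of the functions \eqref{PA}, \eqref{PB} is constant. Then Theorem \ref{main} applies at every $(P_0,E_0)\in\R^2$.
\end{cor}

\begin{proof}
All clusters of a critical configuration have the same velocity. So at most one of them lies at a zero of $u_c''$. If one does, its order is $3$ and $w_0\ne\pm\vv$. The type is then I or B, according as its size is odd or even. Otherwise the type is A, S or H. The functions $\cP$ are of finite order because they are analytic and non-constant; for \eqref{PB}, note that it is an even analytic function of $\rho=\sqrt{(w-w_0)/a_1}$.
\end{proof}

For example, take a single cluster of size $n$ and sign $+$. At a simple inflection point,
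\[
\kappa^\pm=k_1\pm\rho-\frac{u''''}{6u'''}\,\rho^2+O(\rho^3).
\]
Thus, for even $n$ and $u''''(k_1)\ne0$, one has $j=2$ and $\beta=-nu''''/(3u'''^{\,2})$. The exponents are:
\begin{equation}\label{single}
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
\text{ordinary point}&(n^2-3)/2+\delta\\
\text{sonic point}&(n^2-3)/2+\delta-\delta_\sigma/2\\
\text{sonic half-line}&(n^2-2)/2+\delta_{-\sigma}\\
\text{inflection point, $n$ odd}&(n^2-4)/3+\delta\\
\text{inflection point, $n$ even}&5n^2/16-3/2+\delta
\end{array}
\end{equation}
For $n=2$ the exponent drops from $\delta+1/2$ to $\delta-1/4$ at the inflection point, so the integral can diverge there.

Suppose that $g_0(p^0)\ne0$. By Appendix \ref{appE}, the amplitude is then non-zero in types A and B, and in type S with $j=2$. In type S with $j>2$, it vanishes only for a discrete set of values of $\delta_\sigma$. In type I with a single cluster of order $m>2$, it is non-zero if $m$ is even, or if $m=3$ and the cluster has size $1$ or $3$. For the other configurations of type I, in particular for odd $n\ge5$ in \eqref{single}, I have not proved that the universal integral in \eqref{AI} is non-zero. The expansion \eqref{expansion} holds in all cases.

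\section{Degenerate thresholds of the XXZ chain}\label{sec3}

Let $\mathfrak e_1$ be the dispersion relation of particles and holes, and $\mathfrak e_2$ that of two-strings. Let $q_F$, $p_F$ and $\vv_F=\mathfrak e_1'(p_F)$ be the Fermi rapidity, momentum and velocity. Holes have sign $-$ and momenta in $[-p_F,p_F]$; particles and strings have sign $+$. Small $q_F$ corresponds to $\mathsf h$ close to $\mathsf h_c$. The next result is proved in Appendix \ref{appC}.

\begin{prop}\label{xxz}
Let $0<\zeta<\pi/2$ and let $q_F>0$ be small enough.
\begin{itemize}\itemsep0pt
\item[\bf i)] There is $k_*>p_F$ at which $\mathfrak e_1''=0$, $\mathfrak e_1'''\neq0$, $\mathfrak e_1''''\ne0$ and $\mathfrak e_1'>\vv_F$.
\item[\bf ii)] Let also $\zeta\ne\pi/3$. For a dense set of $w_0\in(-\vv_F,\vv_F)$, there are $n_h,n_2\ge1$ such that $n_h$ holes and $n_2$ two-strings of velocity $w_0$ form a configuration of type A with $j=3$.
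\end{itemize}
\end{prop}

Part ii) shows that, near saturation, the hypothesis on the total momentum made in \cite[Theorem 3.4]{K21} fails in some hole/two-string sectors.

Now grant, as in \cite{K21}, the series of \cite{K18} and that its integrands belong to the class \eqref{class}. Theorem \ref{main} then gives the contribution of a neighbourhood of these configurations to the corresponding term of the series. For $n$ particles at $k_*$, the exponents are those in the last two rows of \eqref{single}. At the cusps of part ii), the exponent is
\begin{equation}
\vartheta=\tfrac12(n_h^2+n_2^2)-\tfrac53+\delta_++\delta_- .
\end{equation}

\section{Conclusion}

The singular behaviour of the integrals \eqref{S} has been obtained at every kind of threshold that occurs for generic dispersion relations, and at many non-generic ones. Sonic inflection points, and non-isolated critical points of \eqref{Phi0} other than those of type B, are not covered. The non-vanishing of \eqref{AI} is open in general. Statements about the full response functions remain conditional on the unproved properties of the series.

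\appendix

\section{Main notations}\label{appA}

For $t\ge1$, the notation $F=\cO(t^{-\mu})$ means that $(t\partial_t)^lF=O(t^{-\mu})$ for every $l\in\N$.

Let $\Omega=\R^d\times[0,\infty)^e$, with points $X=(x,z)$. Put
\[
\DD=(\partial_{x_1},\dots,\partial_{x_d},z_1\partial_{z_1},\dots,z_e\partial_{z_e}),\qquad \|b\|_l=\sum_{|\mathbf a|\le l}\|\DD^{\mathbf a}b\|_{L^1(\Omega)} ,
\]
for $b$ smooth in the interior of $\Omega$. Estimates on amplitudes $b$ refer to all the norms $\|\cdot\|_l$. A smooth compactly supported function, multiplied by non-negative smooth powers of the $z_i$ and by a polynomial in the $\ln z_i$, has finite norms.

Given weights $q_i>0$, put $h\cdot X=(h^{q_i}X_i)_i$ and $|q|=\sum q_i$. Take a smooth radial function $\psi_0\ge0$, compactly supported away from $0$ and positive on the unit sphere. Divide it by the dilation-invariant function $\int_0^\infty\psi_0(h^{-1}\cdot X)\,\dd h/h$. The result $\psi$ is smooth and even in each coordinate, and for $F\in L^1(\Omega)$
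\begin{equation}\label{shell}
\int_\Omega F\,\dd X=\int_0^\infty h^{|q|}\int_\Omega\psi(X)\,F(h\cdot X)\,\dd X\,\frac{\dd h}h .
\end{equation}

\section{Auxiliary results}\label{appB}

\subsection{Non-stationary phase}

\begin{lemma}\label{nonstat}
Let $b$ be supported in a fixed compact subset of $\Omega$. Let the real phase $\Psi$ range over a set that is bounded in $C^\infty$ near that compact, with $|\DD\Psi|\ge c>0$ on $\supp b$. Then $f(T)=\int_\Omega b\,\ee^{-\ii T\Psi}\dd X$ satisfies
\[
|f(T)|\le C_l\,\|b\|_l\,(1+|T|)^{-l}\qquad\text{for all }l\in\N .
\]
\end{lemma}

\begin{proof}
The operator $\ii|\DD\Psi|^{-2}\sum_i(\DD_i\Psi)\DD_i$ multiplies $\ee^{-\ii T\Psi}$ by $T$. Integrate by parts $l$ times. There are no boundary terms, because $\int_0^\infty\partial_z(zF)\,\dd z=0$ whenever $F$ and $z\partial_zF$ are integrable.
\end{proof}

A derivative in $T$ multiplies $b$ by $-\ii\Psi$. So $f$ is a Schwartz function, with seminorms controlled by the norms of $b$. Moreover, a small change of $\Psi$ by $O(\epsilon)$ in $C^\infty$ changes $f$ by $O(\epsilon)$ in the Schwartz space. To see this, differentiate along the segment joining the two phases; the resulting factor $T$ is absorbed by the rapid decay.

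\begin{lemma}\label{Os}
Let $\Psi_0$ be a real polynomial with $\Psi_0(h\cdot X)=h\Psi_0(X)$ and $\DD\Psi_0\ne0$ on $\Omega\setminus\{0\}$. Let $b_0=b_*(x)\prod_iz_i^{\delta_i}$, with $b_*$ a quasi-homogeneous polynomial and $\delta_i\ge0$. Define $\alpha>0$ by $h^{|q|}b_0(h\cdot X)=h^\alpha b_0(X)$, and put $f_0(T)=\int_\Omega\psi\, b_0\,\ee^{-\ii T\Psi_0}\dd X$. Then, for every Schwartz function $\Theta$ with $\Theta(0)=1$,
\begin{equation}
\Os b_0\,\ee^{-\ii\Psi_0}:=\lim_{\epsilon\to0^+}\int_\Omega b_0\,\ee^{-\ii\Psi_0}\,\Theta(\epsilon\cdot X)\,\dd X=\int_0^\infty T^{\alpha-1}f_0(T)\,\dd T .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{shell}. The functions $\Theta(\epsilon h\cdot X)$ are bounded in $C^\infty(\supp\psi)$, uniformly in $\epsilon h>0$. Lemma \ref{nonstat} then justifies dominated convergence in $h$.
\end{proof}

\subsection{Quasi-homogeneous phases with variable exponents}

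Let $\mathfrak d$ be an even integer such that all $d_i=\mathfrak dq_i$ are integers, and are even for the $z$ variables. For $\varsigma\in\R$ put $X^\varsigma=(\varsigma^{d_i}X_i)_i$; this map sends $\Omega$ into itself. Let $\Psi$ be real and smooth near $0$, and let its Taylor series be a polynomial $\Psi_0$ of weight $1$ plus terms of larger weight. Consider
\begin{equation}\label{amp}
b(X)=\chi(X)\,b_*(x)\prod_iz_i^{\Delta_i(x)}\,\big[g(x)+R(X)\big].
\end{equation}
Here $b_*$ is a quasi-homogeneous polynomial invariant under $x_i\mapsto(-1)^{d_i}x_i$. The functions $g$ and $\Delta_i\ge0$ are smooth, and $\DD^{\mathbf a}R=O(|z|^{1-\tau})$ for all $\mathbf a$. The smooth cutoff $\chi$ equals $1$ near $0$ and has sufficiently small support. Define $b_0$ and $\alpha$ as in Lemma \ref{Os}, with $\delta_i=\Delta_i(0)$, and let $q_z$ be the least weight of a $z$ variable.

\begin{prop}\label{scaling}
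{\bf a)} Assume that $\DD\Psi_0\ne0$ on $\Omega\setminus\{0\}$. Then $\DD\Psi\ne0$ on a punctured neighbourhood of $0$ in $\Omega$. For $0<\gamma<2/\mathfrak d$ with $\gamma\le(1-\tau)q_z$,
\[
\int_\Omega b\,\ee^{-\ii t\Psi}\dd X=g(0)\,t^{-\alpha}\,\Os b_0\,\ee^{-\ii\Psi_0}+\cO(t^{-\alpha-\gamma}).
\]
{\bf b)} Allow $\DD\Psi_0$ to vanish. Let $\Theta_1$ be such that, for small $h$, the functions $\Theta_1(h\cdot X)$ are bounded in $C^\infty(\supp\psi)$ and vanish on a fixed neighbourhood of $\{\DD\Psi_0=0\}\cap\supp\psi$. Then $\int_\Omega\Theta_1\,b\,\ee^{-\ii t\Psi}\dd X=\cO(t^{-\alpha})$.
\end{prop}

\begin{proof}
By Taylor's formula, the functions
\[
\Psi_\varsigma(X)=\varsigma^{-\mathfrak d}\Psi(X^\varsigma),\qquad Z(\varsigma,x)=\varsigma^{-1}\sum_id_{z_i}\big[\Delta_i(x^\varsigma)-\delta_i\big]
\]
extend smoothly through $\varsigma=0$, where the first equals $\Psi_0$. Put $h=\varsigma^{\mathfrak d}$ with $\varsigma>0$, and $\varsigma'=\varsigma\ln\varsigma$. Formula \eqref{shell} gives $\int b\,\ee^{-\ii t\Psi}=\int_0^\infty h^\alpha f_h(th)\,\dd h/h$, with
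\begin{equation}\label{fh}
f_h(T)=\int_\Omega\psi(X)\,\chi(X^\varsigma)\,b_*(x)\prod_iz_i^{\Delta_i(x^\varsigma)}\;\ee^{\varsigma'Z(\varsigma,x)}\big[g(x^\varsigma)+R(X^\varsigma)\big]\ee^{-\ii T\Psi_\varsigma(X)}\,\dd X .
\end{equation}
Since $\supp\chi$ is small, $f_h=0$ unless $h$ is small. For such $h$ the amplitude in \eqref{fh} has bounded norms. In case a) one also has $|\DD\Psi_\varsigma|\ge c$ on $\supp\psi$, which proves the first claim. By Lemma \ref{nonstat}, the family $f_h$ is bounded in the Schwartz space. In case b) the same is true after inserting $\Theta_1(h\cdot X)$, and the substitution $T=th$ proves b).

To finish a), note that $\chi(X^\varsigma)=1$ on $\supp\psi$ for $h$ close to $0$. The term $R$ contributes $O(h^{(1-\tau)q_z})$ to $f_h$ in the Schwartz space. Remove $\chi$ and $R$ from \eqref{fh}, and treat $\varsigma,\varsigma'$ as independent real variables near $0$. Derivatives in them produce only smooth factors, powers of $T$ and powers of $\ln z_i$. The result $F(\varsigma,\varsigma')$ is therefore a smooth function with values in the Schwartz space, and $F(0,0)=g(0)f_0$.

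The substitution $X_i\mapsto(-1)^{d_i}X_i$ shows that $F(-\varsigma,-\varsigma')=F(\varsigma,\varsigma')$. Hence $F(\varsigma,\varsigma\ln\varsigma)-F(0,0)=O(\varsigma^2\ln^2\varsigma)$. It follows that $f_h-g(0)f_0=O(h^\gamma)$ in the Schwartz space for $h$ close to $0$, and then for all $h>0$ by boundedness. Substitute $T=th$ and use Lemma \ref{Os}.
\end{proof}

\subsection{From large times to edge singularities}

\begin{lemma}\label{inversion}
Let $\cJ$ be locally bounded on $\R$, with $\cJ(-t)=\overline{\cJ(t)}$ and $\cJ(t)=\cA t^{-\vartheta-1}+\cO(t^{-\mu-1})$. Then, for $\xx\ne0$,
\[
\frac1{2\pi}\int_\R\ee^{\ii t\xx}\cJ(t)\,\dd t=\mathfrak S_\vartheta(\cA;\xx)+\mathfrak r(\xx)+O(|\xx|^\mu)\qquad(\xx\to0),
\]
where the transform is taken in the sense of distributions and $\mathfrak r$ is smooth. If $\mu\in\N$, the remainder has an extra factor $|\ln|\xx||$.
\end{lemma}

\begin{proof}
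The left side is $\pi^{-1}\re\int_0^\infty\ee^{\ii t\xx}\cJ\,\dd t$, and bounded $t$ contribute a smooth function. For $\re s>0$, up to an entire function, $\int_1^\infty t^{-\vartheta-1}\ee^{-st}\dd t$ equals $\Gamma(-\vartheta)s^\vartheta$ if $\vartheta\notin\N$, and $-(-s)^\vartheta\ln(s)/\vartheta!$ if $\vartheta\in\N$ \cite[\S8.19]{DLMF}. Letting $s\to-\ii\xx$ gives \eqref{profile}.

Let $F$ be the transform of the remainder, smoothly cut off to $t\ge1$. Split the integral for $F^{(l)}$ at $t=1/|\xx|$ and integrate the tail by parts repeatedly. This gives $F^{(l)}(\xx)=O(|\xx|^{\mu-l})$ for $l>\mu$, and $O(|\ln|\xx||)$ for $l=\mu$. If $\mu\le0$, take $l=0$. If $\mu>0$, take $l=\lceil\mu\rceil$. Then $F\in C^{l-1}$, and Taylor's formula with integral remainder concludes.
\end{proof}

\section{The dispersion relations near saturation}\label{appC}

This appendix proves Proposition \ref{xxz}. Put
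\[
K(\lambda|\eta)=\frac{\sin2\eta}{2\pi(\sinh^2\lambda+\sin^2\eta)},\qquad\theta(\lambda|\eta)=2\arctan(\cot\eta\,\tanh\lambda).
\]
Then $\partial_\lambda\theta=2\pi K$ and $\pi\sin(2\eta)K=\cos\theta+\cos2\eta$. Let $K_1=K(\cdot|\zeta)$ and $K_2=K(\cdot|\frac{3\zeta}2)+K(\cdot|\frac\zeta2)$. For real rapidities, the dressed energies and momenta are defined by \cite[Appendix C]{K21}
\begin{align*}
\varepsilon_r(\lambda)&=r\mathsf h-4\pi\sin\zeta\;K\big(\lambda|\tfrac{r\zeta}2\big)-\int_{-q_F}^{q_F}K_r(\lambda-\mu)\varepsilon_1(\mu)\,\dd\mu,\qquad\varepsilon_1(\pm q_F)=0,\\
p_r'(\lambda)&=2\pi K\big(\lambda|\tfrac{r\zeta}2\big)-\int_{-q_F}^{q_F}K_r(\lambda-\mu)p_1'(\mu)\,\dd\mu .
\end{align*}
One sets $\mathfrak e_r=\varepsilon_r\circ p_r^{-1}$ and $p_F=p_1(q_F)$. Additive constants in the momenta play no role, so we take $p_r(0)=0$.

These functions are real analytic, and the integral operator has norm $O(q_F)$. Hence $\varepsilon_1=O(q_F)$ on $[-q_F,q_F]$ and $p_F\sim2q_F\cot(\zeta/2)$. On compact sets and with all derivatives,
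\[
\varepsilon_r=\mathrm{const}-b_r\cos\theta\big(\lambda|\tfrac{r\zeta}2\big)+O(q_F^2),\qquad p_1=\theta\big(\lambda|\tfrac\zeta2\big)-\frac{p_F}\pi\theta(\lambda|\zeta)+O(q_F^2),\qquad p_2=\theta(\lambda|\zeta)+O(q_F),
\]
where $b_1=4$ and $b_2=2/\cos\zeta$.

\medskip\noindent{\bf i)} On compact subsets of $|k|<\pi-\zeta$, an interval that contains $\pi/2$, inversion gives
\[
\mathfrak e_1(k)=\mathrm{const}-4\cos k+\frac{4p_F}\pi\,\phi(k)\sin k+O(q_F^2),\qquad\phi(k)=2\arctan\Big(b\tan\frac k2\Big),\quad b=\frac{\cos\zeta}{1+\cos\zeta}.
\]
So $\mathfrak e_1''$ has a simple zero $k_*=\pi/2+O(q_F)$, at which $\mathfrak e_1'=4+O(q_F)$. On the other hand $\vv_F=O(q_F)$.

The operator $\partial_k^2+\partial_k^4$ annihilates $\cos k$. It sends $\phi(k)\sin k$ to a function whose value at $\pi/2$ is $(\phi''''-5\phi'')(\pi/2)$. Now $\phi'=C/(1+\mu\cos k)$, with $C=2b/(1+b^2)>0$ and $\mu=(1-b^2)/(1+b^2)\in(0,1)$. At $\pi/2$ this gives $\phi''=C\mu$ and $\phi''''=C(6\mu^3-\mu)$. Therefore
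\[
\mathfrak e_1''''(k_*)=-\frac{24p_F}{\pi}\,C\mu(1-\mu^2)+O(q_F^2)\ne0 .
\]

\noindent{\bf ii)} Let $\varrho(w)=\mathfrak e_2''(\kappa_2(w))/\mathfrak e_1''(\kappa_1(w))$, where $\kappa_r$ inverts $\mathfrak e_r'$ near $0$. On a small interval around $0$ that does not depend on $q_F$, this function is analytic and positive. As $q_F\to0$ it tends to $\sqrt{(b_2^2-w^2)/(b_1^2-w^2)}$, which is not constant if $\zeta\ne\pi/3$. So $\varrho$ is not constant for small $q_F$.

By analyticity, the points where $\varrho$ is rational and $\varrho'\ne0$ are dense in $(-\vv_F,\vv_F)$. At such a point $w_0$, choose $n_2/n_h=\varrho(w_0)$. Then $\cP'(w)=(n_2-n_h\varrho(w))/\mathfrak e_2''(\kappa_2(w))$ has a simple zero at $w_0$, so $j=3$. \qed

\section{Asymptotics of the multidimensional $\beta$-like integral}\label{appD}

\subsection{The regular case}

Put $\tilde g_\ups(p,z_\ups)=\int_0^1g_\ups(p,sz_\ups)\,s^{\Delta_\ups(p)-\tau}\dd s$, and define $\tilde g_{+-}$ by the analogous double integral. Since $\Delta_\ups-\tau\ge-\tau>-1$, these functions obey the same bounds as the $g$'s. Let
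\begin{equation}\label{H}
H(p,z)=\prod_{\ups=\pm}\Xi(z_\ups)z_\ups^{\Delta_\ups(p)}\cdot\Big[g_0+z_+^{1-\tau}\tilde g_++z_-^{1-\tau}\tilde g_-+(z_+z_-)^{1-\tau}\tilde g_{+-}\Big].
\end{equation}
When $\Delta_\pm(p)>0$, one has $\partial_{z_+}\partial_{z_-}H=\mathscr G\prod_\ups\Xi(z_\ups)z_\ups^{\Delta_\ups-1}$. This function is locally integrable in $z$, uniformly in $p$. The precise meaning of \eqref{S} is the identity of distributions
\begin{equation}\label{box}
\cS=\tfrac14\big(\partial_\omega^2-\vv^{-2}\partial_k^2\big)\int_{\R^N}V(p)\,H(p,\zz_+,\zz_-)\,\dd p .
\end{equation}
If $\Delta_\pm>0$ almost everywhere, Fubini's theorem shows that \eqref{box} agrees almost everywhere with the Lebesgue integral \eqref{S}. Write $\cS[\varphi]$ for \eqref{box} with a smooth factor $\varphi(p)$ inserted.

\begin{lemma}\label{regular}
If $p^0$ is not critical for $(k_0,\omega_0)$ and $\varphi$ is supported close to $p^0$, then $\cS[\varphi]$ is smooth near $(k_0,\omega_0)$.
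\end{lemma}

\begin{proof}
We may assume that $p^0\in\mathcal K$ and $\zz_\pm\ge0$ at $(p^0,k_0,\omega_0)$, since otherwise $\cS[\varphi]$ vanishes locally. Let $I$ be the set of $\ups$ for which $\zz_\ups=0$ there. One has $\dd_p\zz_\ups=0$ exactly when all velocities equal $-\ups\vv$, and $\dd_p\zz_+\wedge\dd_p\zz_-=0$ exactly when all velocities are equal. As $p^0$ is not critical, the $\dd_p\zz_\ups$ with $\ups\in I$ are linearly independent.

Use these $\zz_\ups$ among the integration variables. Then $(k,\omega)$ enters only through $p$, the Jacobian and the $\zz_\ups$ with $\ups\notin I$, which stay away from zero. Its derivatives cost at most powers of $\ln\zz_\ups$, $\ups\in I$, and these are integrable.
\end{proof}

If $\Delta_\ups(p^0)>0$ for $\ups\in I$, the same coordinates show that the localised integral \eqref{S} converges absolutely and is continuous. It then equals $\cS[\varphi]$ pointwise. Part a) of Theorem \ref{main} follows from the lemma by a partition of unity.

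\subsection{Reduction to an oscillatory integral}

Let $p^0$ be critical for $(P_0,E_0)$ and of one of the five types, and let $z^0$ be the value of $(\zz_+,\zz_-)$ there. Put
\begin{equation}\label{Psi}
\lambda_\ups(w)=\frac{\vv-\ups w}{2\vv},\qquad\Phi(p,w)=E(p)-E_0-w\big(P(p)-P_0\big),\qquad\Psi=\Phi+\sum_\ups\lambda_\ups(w)z_\ups ,
\end{equation}
and write $\eta=w-w_0$.

\subsubsection*{$\bullet$ The configuration is isolated}

Let $p$ be close to $p^0$ and critical for $(P_0,E_0+\xx)$, with $\xx$ small and common velocity $w$. If $w=w_0$, then $p=p^0$ because the orders $m_c$ are finite, and then $\min_\ups\zz_\ups=0$ forces $\xx=0$. If $w\neq w_0$, then $w\ne\pm\vv$, so that $P(p)=P_0$. This is impossible in each type:
\begin{itemize}\itemsep0pt
\item in type H, because $P(p^0)\ne P_0$;
\item in types A and S, because $P(p)=\cP(w)\neq P_0$;
\item in type B, because either cluster $1$ splits evenly between $\kappa^\pm(w)$ and $P(p)=\cP(w)\ne P_0$, or it splits unevenly and $|P(p)-P_0|\ge c|\eta|^{1/2}$;
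\item in type I, because $(p,w,z=0)$ would be a zero of $\DD\Psi$, which Proposition \ref{scaling} a) excludes with the weights given in \S\ref{iso}.
\end{itemize}
Criticality is a closed condition on $(p,k,\omega)$ and $\mathcal K$ is compact. This proves the first two assertions of part b). By Lemma \ref{regular}, it remains to study $\cS[\varphi]$, where $\varphi=1$ near $p^0$ and $\supp\varphi$ is as small as we wish.

\subsubsection*{$\bullet$ The Fourier representation}

Take cutoffs $\chi_1(z)$ and $\chi_2(w)$ with small supports, equal to $1$ near $z^0$ and $w_0$. Take $\supp\varphi$ so small that replacing $H$ by $\chi_1H$ does not change $\cS[\varphi]$ near $(P_0,E_0)$, and that all velocities on $\supp\varphi$ lie in the interior of $\{\chi_2=1\}$. After this replacement $\cS[\varphi]$ has compact support. Pair it with $\ee^{-\ii t(\omega-E_0)-\ii s(k-P_0)}$ and use $\dd\zz_+\dd\zz_-=2\vv\,\dd k\,\dd\omega$. With $t_\ups=(t+\ups s/\vv)/2$, this gives
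\[
\widehat\cS(s,t)=\frac{(\ii t_+)(\ii t_-)}{2\vv}\int\varphi\,\chi_1VH\;\ee^{-\ii[t(E-E_0)+s(P-P_0)+t_+z_++t_-z_-]}\,\dd p\,\dd z .
\]
Where $\chi_2(-s/t)\ne1$, the $p_1$-derivative of the phase has modulus at least $c(|s|+|t|)$. By Lemma \ref{nonstat}, $(1-\chi_2(-s/t))\widehat\cS$ decays rapidly, so it contributes a smooth function of $(k,\omega)$.

The remaining part is polynomially bounded and supported in $|s|\le C|t|$. Its inverse transform, paired with a test function of $\omega$, is therefore continuous in $k$. Since $\cS[\varphi]$ is smooth near $(P_0,E_0+\xx)$ for small $\xx\ne0$, we may set $k=P_0$ there. Substituting $s=-tw$, we find that $\cS[\varphi](P_0,E_0+\xx)$ equals $(2\pi)^{-1}\int\ee^{\ii t\xx}\cJ(t)\,\dd t$ up to a smooth function, where
\begin{equation}\label{J}
\cJ(t)=\frac{|t|^3}{4\pi\vv}\int\chi\cdot(\ii\lambda_+)(\ii\lambda_-)\,V(p)\,H(p,z)\,\ee^{-\ii t\Psi}\,\dd p\,\dd w\,\dd z,\qquad\chi=\varphi\chi_1\chi_2 .
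\end{equation}
This function is locally bounded and $\cJ(-t)=\overline{\cJ(t)}$. By Lemma \ref{inversion}, the theorem follows once we prove
\begin{equation}\label{goal}
\cJ(t)=\cA\,t^{-\vartheta-1}+\cO(t^{-\vartheta-1-\gamma}).
\end{equation}

\subsection{Types A, I, S and H}\label{iso}

In each case we apply Proposition \ref{scaling} a). The amplitude has the form \eqref{amp} by \eqref{H}. In the variables $y$ used below, $V$ is $V_0(y)$ times a smooth function equal to $V_*$ at the origin. The polynomial $V_0$ has even degree in each cluster, so it has the invariance required of $b_*$.

If all $m_c=2$, set $p_i=\kappa_c(w)+y_i$ for $i\in c$. The Jacobian is $1$, and
\begin{equation}\label{split}
\Phi=L(\eta)+\sum_c\zeta_c\sum_{i\in c}y_i^2\Big[\frac{a_c}2+O(|\eta|+|y_i|)\Big],\qquad L'(\eta)=P_0-\cP(w_0+\eta).
\end{equation}
The formula for $L'$ holds because $\partial_p\Phi=0$ at $y=0$. In types A and S, $L(0)=0$ and so $L=-\beta\eta^j/j+O(\eta^{j+1})$.

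\medskip\noindent{\bf Type A.} Give $y_i,\eta,z_\pm$ the weights $1/2,1/j,1$, and take $\mathfrak d=\mathrm{lcm}(2,j)$ and $b_*=V_0$. Then
\[
\Psi_0=-\frac{\beta\eta^j}j+\frac12\sum_c\zeta_ca_c\sum_{i\in c}y_i^2+\sum_\ups\lambda_\ups(w_0)z_\ups .
\]
Since $\lambda_\pm(w_0)\neq0$, the vector $\DD\Psi_0$ vanishes only at $0$. Here $\alpha=Q+1/j+2+\delta$.

\medskip\noindent{\bf Type I.} Set $y=p-p^0$. Give $y_i$ ($i\in c$), $\eta$, $z_\pm$ the weights $1/m_c$, $1-1/m$, $1$. Take $\mathfrak d=\mathrm{lcm}(2,m_1,m_2,\dots)$ and $b_*=V_0$. The term $\eta y_i$ has weight greater than $1$ when $m_c<m$. Hence $\Psi_0=\Phi_0+\sum_\ups\lambda_\ups(w_0)z_\ups$, and $\DD\Psi_0$ vanishes only at $0$ by assumption. Here $\alpha=\sum_cN_c^2/m_c+3-1/m+\delta$.

\medskip\noindent{\bf Type S.} Now $\lambda_\sigma=-\sigma\eta/(2\vv)$ and $\lambda_{-\sigma}(w_0)=1$. Keep the weights of type A, except that $z_\sigma$ has weight $1-1/j$. Take $\mathfrak d=2j$ and $b_*=\lambda_\sigma V_0$, which is invariant because $d_\eta=2$. Then
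\[
\Psi_0=-\frac{\beta\eta^j}j-\frac{\sigma\eta z_\sigma}{2\vv}+z_{-\sigma}+\frac12\sum_c\zeta_ca_c\sum_{i\in c}y_i^2 .
\]
The equation $\DD\Psi_0=0$ gives $y=0$, $z_{-\sigma}=0$, $\eta z_\sigma=0$ and $2\vv\beta\eta^{j-1}=-\sigma z_\sigma$. Its only solution is $0$. Here $\alpha=Q+2+\delta+(1-\delta_\sigma)/j$.

\medskip
In these three cases $\vartheta=\alpha-4$, because of the factor $t^3$ in \eqref{J}.

\medskip\noindent{\bf Type H.} On $\supp\chi$ the function $H$ is smooth in $z_\sigma$. An integration by parts replaces $\ii t\lambda_\sigma\chi H$ by $\partial_{z_\sigma}(\chi H)$, and
\[
\partial_{z_\sigma}H=z_{-\sigma}^{\Delta_{-\sigma}}\Big[z_\sigma^{\Delta_\sigma-1}\big(\Delta_\sigma g_0+z_\sigma^{1-\tau}g_\sigma\big)+R\Big],\qquad \DD^{\mathbf a}R=O(z_{-\sigma}^{1-\tau}).
\]
Treat $\xi=z_\sigma-z_\sigma^0$ as an $x$ variable. Give $y_i,\eta,\xi$ the weight $1/2$ and $z_{-\sigma}$ the weight $1$, with $\mathfrak d=2$. From \eqref{split} and the identity $\Phi(p^0,w)+\sum_\ups\lambda_\ups(w)z^0_\ups=0$, we get
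\[
\Psi_0=\frac12L''(0)\eta^2-\frac{\sigma\eta\xi}{2\vv}+z_{-\sigma}+\frac12\sum_c\zeta_ca_c\sum_{i\in c}y_i^2 .
\]
Again $\DD\Psi_0$ vanishes only at $0$. The term containing $\partial_{z_\sigma}\chi$ is supported where $\DD\Psi\ne0$, so it decays rapidly. For the other term $\alpha=Q+2+\delta_{-\sigma}$ and $\vartheta=\alpha-3$.

\medskip
This proves \eqref{goal} for these four types, with $\vartheta$ and $\gamma$ as in \eqref{table}. The coefficients are computed in Appendix \ref{appE}.

\subsection{Type B}

Here the principal part of the phase has curves of critical points, and two scales are needed. Write $a=a_1$. Taking a smooth square root of $(u_1'-w_0)/a$ and inverting it gives a smooth function $\kappa(\rho)=k_1+\rho+O(\rho^2)$ with $u_1'(\kappa(\rho))=w_0+a\rho^2$.

\subsubsection*{$\bullet$ Away from the critical curves}

Set $y_i=p_i-k_1$ in cluster $1$, with weight $1/3$. Set $y_i=p_i-\kappa_c(w)$ in the other clusters, with weight $1/2$. Give $\eta$ and $z_\pm$ the weights $2/3$ and $1$, and take $\mathfrak d=6$. Then $\Psi_0=\Phi_0+\sum_\ups\lambda_\ups(w_0)z_\ups$, with $\Phi_0$ as in \eqref{Phi0}, and
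\[
\alpha=\alpha'+\frac{\nu^2+2}3,\qquad\text{where}\quad\alpha'=\nu^2+Q+2+\delta .
\]
The zero set of $\DD\Psi_0$ consists of $\binom{2\nu}\nu$ curves, labelled by the $\epsilon\in\{\pm1\}^{2\nu}$ with $\sum\epsilon_i=0$. On such a curve $\eta=a\rho^2$ and $y_i=\epsilon_i\rho$ in cluster $1$, with $\rho\ge0$, and all other coordinates vanish.

Fix $\epsilon$. In the region $a\eta>0$ introduce
\[
\rho=\sqrt{\eta/a},\qquad\xi_i=\rho^{1/2}\big(p_i-\kappa(\epsilon_i\rho)\big)\ \text{ in cluster }1,\qquad\xi_i=y_i\ \text{ otherwise}.
\]
Put $Y=(\xi,z)$ and $h\circ Y=(h^{1/2}\xi,hz)$. Let $\chi_3$ be a cutoff with small support, equal to $1$ near $Y=0$. Define $\chi_\epsilon=\chi_3(\rho^{-3}\circ Y)$, extended by zero to $a\eta\le0$.

Under the dilation $h\cdot X$, the arguments of $\chi_3$ that come from cluster $1$ become $(y_i-\epsilon_i\rho)/\rho+O(h^{1/3}\rho)$, and the others are unchanged. Also, $\rho$ is bounded below on the part of $\supp\psi$ where $\chi_\epsilon(h\cdot X)\ne0$. Thus the functions $\chi_\epsilon(h\cdot X)$ converge in $C^\infty(\supp\psi)$ as $h\to0$. For small $h$ they have disjoint supports, and each equals $1$ on a fixed neighbourhood of its curve.

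Proposition \ref{scaling} b) therefore applies to $\Theta_1=1-\sum_\epsilon\chi_\epsilon$. That part of $\cJ$ is $\cO(t^{3-\alpha})$. It belongs to the remainder in \eqref{goal}, since
\[
\alpha-4-\vartheta=(\nu^2+2)\Big(\frac13-\frac1{2j}\Big)\ge\frac14>\gamma .
\]

\subsubsection*{$\bullet$ Near a critical curve}

Let $L(\rho)$ be the value of $\Psi$ at $Y=0$. As in \eqref{split}, $L'(\rho)=2a\rho\,[P_0-\cP(w_0+a\rho^2)]$. So $L$ is smooth, with leading term $L_0=-\beta a^j\rho^{2j}/j$. Put $e_i=\rho^{-3/2}\xi_i$ in cluster $1$, and $e_i=\xi_i$ otherwise. Taylor's formula gives
\begin{equation}\label{PsiB}
\Psi=L(\rho)+\sum_c\zeta_c\sum_{i\in c}\xi_i^2A_i(\rho,e_i)+\sum_\ups\lambda_\ups(w_0+a\rho^2)z_\ups .
\end{equation}
Outside cluster $1$, $A_i$ is smooth and $A_i(0,0)=a_c/2$. In cluster $1$,
\[
A_i(\rho,e)=\rho^{-1}\int_0^1(1-r)\,u_1''\big(\kappa(\epsilon_i\rho)+r\rho e\big)\,\dd r .
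\]
This is smooth because $u_1''(k_1)=0$, and $A_i(0,0)=\epsilon_ia$. Define
\[
\Psi^\perp(Y)=\sum_c\zeta_c\sum_{i\in c}A_i(0,0)\,\xi_i^2+\sum_\ups\lambda_\ups(w_0)z_\ups .
\]

Let $V^\perp(\xi)$ be defined like $V_0$, but with cluster $1$ divided into its two halves $\epsilon_i=\pm1$. The Jacobian of the change of variables is $2|a|\rho^{1-\nu}$. The pairs inside the two halves give a factor $\rho^{-\nu(\nu-1)}$. The $\nu^2$ pairs between the halves give $(2\rho)^{2\nu^2}$ to leading order. Hence
\begin{equation}\label{VB}
V\,\dd p\,\dd w=2|a|\,4^{\nu^2}\rho^{\nu^2+1}\,V^\perp(\xi)\,U(\rho,e)\,\dd\rho\,\dd\xi,\qquad U\text{ smooth},\quad U(0,0)=V_* .
\end{equation}

Apply \eqref{shell} twice: to $\rho$, with dilation $\rho\mapsto s\rho$ and function $\psi_1$, and to $Y$, with dilation $h\circ Y$ and function $\psi_2$. The part of $\cJ$ that contains $\chi_\epsilon$ becomes
\begin{equation}\label{double}
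t^3\int_0^\infty\!\!\int_0^\infty s^{\nu^2+2}h^{\alpha'}f_{s,h}(ts^{2j},th)\,\frac{\dd s}s\frac{\dd h}h,\qquad f_{s,h}(S,T)=\int b_{s,h}\,\ee^{-\ii SL_s-\ii T\Psi^\perp_{s,h}}\,\dd\rho\,\dd Y .
\end{equation}
Here $L_s(\rho)=s^{-2j}L(s\rho)$ and $\Psi^\perp_{s,h}=h^{-1}(\Psi-L)(s\rho,h\circ Y)$, and $b_{s,h}$ is the rescaled amplitude.

Put $\varepsilon=h^{1/2}s^{-3/2}$. Then $b_{s,h}=0$ unless $\varepsilon\le\varepsilon_0$ and $s\le s_0$. The constants $\varepsilon_0$ and $s_0$ can be made as small as we wish, by shrinking first $\supp\chi_3$ and then $\supp\chi$. In this range, on $\supp\psi_1\psi_2$ and with all derivatives in the rescaled variables,
\[
e=O(\varepsilon),\qquad p-p^0=O(s),\qquad L_s=L_0+O(s),\qquad\Psi^\perp_{s,h}=\Psi^\perp+O(s+\varepsilon).
\]
The cutoffs $\chi$ and $\chi_\epsilon$ are $1+O(s)$ and $1+O(\varepsilon)$. The bracket in \eqref{H} is $g_0(p^0)+O(s+h^{1-\tau})$, with all its $\DD$-derivatives.

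The variable exponents produce the factor $h^{\Delta_+(p)+\Delta_-(p)-\delta}$. Given any $\varkappa>0$, this factor is $1+O(sh^{-\varkappa})$ with all derivatives, provided $s_0$ is small enough. Altogether, in every norm $\|\cdot\|_l$,
\[
b_{s,h}=b_{0,0}+O\big((s+\varepsilon+h^{1-\tau})h^{-\varkappa}\big),\qquad b_{0,0}=\frac{g_0(p^0)V_*}{4\pi\vv}\,2|a|\,4^{\nu^2}\psi_1\psi_2\,\rho^{\nu^2+1}V^\perp\prod_\ups\ii\lambda_\ups(w_0)z_\ups^{\delta_\ups}.
\]

Next, $|\DD(SL_s+T\Psi^\perp_{s,h})|\ge c(|S|+|T|)$ on $\supp\psi_1\psi_2$. Indeed, this holds for $SL_0(\rho)+T\Psi^\perp(Y)$, since $L_0'\ne0$ and $\DD\Psi^\perp\ne0$ there, and the perturbation is small. Apply Lemma \ref{nonstat} and the remark after it, with large parameter $|S|+|T|$. If $f_{0,0}$ is built from $b_{0,0}$, $L_0$ and $\Psi^\perp$, then in the Schwartz space of $\R^2$
\begin{equation}\label{diff}
f_{s,h}-f_{0,0}=O\big((s+\varepsilon+h^{1-\tau})(1+h^{-\varkappa})\big).
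\end{equation}
This bound also holds outside the range $s\le s_0$, $\varepsilon\le\varepsilon_0$, because there $f_{s,h}=0$ and $s+\varepsilon$ is bounded below.

Insert \eqref{diff} in \eqref{double}, and rescale $s$ by $t^{-1/(2j)}$ and $h$ by $t^{-1}$. All integrals converge, since $\nu^2+2>3/2$ and $\alpha'>\varkappa$. The term $f_{0,0}$ gives a multiple of $t^{3-\alpha'-(\nu^2+2)/(2j)}=t^{-\vartheta-1}$. Relative to this power, the errors and their $t\partial_t$-derivatives are at most a constant times
\[
t^\varkappa\big(t^{-1/(2j)}+t^{-1/2+3/(4j)}+t^{\tau-1}\big).
\]
Since $1/2-3/(4j)\ge1/(4j)$ for $j\ge2$, this is $O(t^{-\gamma})$ for small $\varkappa$.

Finally, $f_{0,0}$ is the product of a function of $S$ and a function of $T$. By Lemma \ref{Os}, the curve $\epsilon$ contributes to $\cA$ the amount
\begin{equation}\label{coefB}
\frac{g_0(p^0)V_*}{4\pi\vv}\,4^{\nu^2}\;\Os_0^\infty2|a|\rho^{\nu^2+1}\ee^{-\ii L_0}\,\dd\rho\;\;\Os V^\perp\prod_\ups\big(\ii\lambda_\ups(w_0)z_\ups^{\delta_\ups}\big)\,\ee^{-\ii\Psi^\perp}\dd Y .
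\end{equation}
Together with Appendix \ref{appE}, this proves \eqref{goal} and hence Theorem \ref{main}. \qed

\section{The model integrals}\label{appE}

Lemma \ref{Os} allows any Schwartz regulator. With product regulators, the model integrals factorise. The Gaudin--Mehta formula \cite{Meh} states that, for $\re A>0$,
\begin{equation}\label{mehta}
\int_{\R^n}\ee^{-A|y|^2/2}\prod_{i<i'}(y_i-y_{i'})^2\,\dd y=(2\pi)^{n/2}G(n+2)\,A^{-n^2/2}.
\end{equation}
Letting $A\to\ii\zeta_ca_c$ shows that the clusters of order $2$ contribute $M$. Euler's integral gives, for real $\lambda\ne0$ and $s\ge1$,
\begin{equation}\label{euler}
\Os_0^\infty\ii\lambda\,z^{\delta_\ups}\ee^{-\ii\lambda z}\dd z=\Gamma(1+\delta_\ups)(\ii\lambda)^{-\delta_\ups},\qquad\Os_0^\infty\eta^{s-1}\ee^{\ii\beta(\pm\eta)^j/j}\dd\eta=B_\pm(s).
\end{equation}

\subsubsection*{$\bullet$ Types A and I}

Formulae \eqref{AA} and \eqref{AI} follow directly from \eqref{mehta} and \eqref{euler}. The sum $B_+(1)+B_-(1)$ equals $2B_+(1)$ for even $j$, and $2|B_+(1)|\cos(\pi/2j)$ for odd $j$. It is never zero.

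\subsubsection*{$\bullet$ Type H}

The quadratic form in $(\eta,\xi)$ has signature zero and Hessian determinant $-(2\vv)^{-2}$. Its Fresnel integral is $4\pi\vv$, which cancels the constant in \eqref{J}. This gives \eqref{AH}.

\subsubsection*{$\bullet$ Type B}

The substitution $\eta=|a|\rho^2$ shows that the $\rho$-integral in \eqref{coefB} is $|a|^{-\nu^2/2}B_{\sgn a}(1+\nu^2/2)$. The two halves of cluster $1$ give \eqref{mehta} with $n=\nu$ and $A\to\pm2\ii a$. Their product is $(2\pi)^\nu G(\nu+2)^2|2a|^{-\nu^2}$. The result does not depend on $\epsilon$, and the sum over the $\binom{2\nu}{\nu}$ curves is \eqref{AB}.

\subsubsection*{$\bullet$ Type S}

The variable $z_{-\sigma}$ contributes $\Gamma(1+\delta_{-\sigma})\ee^{-\ii\pi\delta_{-\sigma}/2}$. Regulate the pair $(\eta,z_\sigma)$ by $\ee^{-\epsilon'\eta^2-\epsilon''z_\sigma}$ and integrate over $z_\sigma$. This leaves
\[
\Gamma(1+\delta_\sigma)\int_\R\ee^{\ii\beta\eta^j/j-\epsilon'\eta^2}\,\ii\lambda_\sigma\,(\epsilon''+\ii\lambda_\sigma)^{-1-\delta_\sigma}\,\dd\eta,\qquad\lambda_\sigma=-\frac{\sigma\eta}{2\vv}.
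\]
The integrand is holomorphic off the half-axis $-\ii\sigma[0,\infty)$. Move the contour so that it passes $0$ on the side $\sigma\,\mathrm{Im}\,\eta>0$, and tilt its two ends slightly into sectors where $\ee^{\ii\beta\eta^j/j}$ decays. The regulators can then be removed.

The limiting integral, that of $\ee^{\ii\beta\eta^j/j}(\ii\lambda_\sigma)^{-\delta_\sigma}$, is entire in $\delta_\sigma$. For $\delta_\sigma<1$ the contour can be collapsed onto two rays from $0$, which gives $(2\vv)^{\delta_\sigma}$ times the sum in \eqref{AS}. Analytic continuation proves \eqref{AS} for all $\delta_\sigma$.

That sum is non-zero at $\delta_\sigma=0$, so its zeroes are discrete. For $j=2$ it equals $\pi(-\ii\beta/2)^{(\delta_\sigma-1)/2}/\Gamma(\frac{1+\delta_\sigma}2)$, which does not vanish for $\delta_\sigma\ge0$.

\subsubsection*{$\bullet$ Type I with a single cluster of order $m>2$}

Call this cluster $1$. Write its variables as $y=y^\perp+(\Sigma/N_1)(1,\dots,1)$, with $\sum_iy^\perp_i=0$. Its part of $\Phi_0$ is
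\[
\phi(y^\perp)-\zeta_1\Sigma\,\big(\eta-W(y)\big),\qquad\phi(y^\perp)=\frac{\zeta_1a_1}{m}\sum_i(y_i^\perp)^m ,
\]
where $W$ is a homogeneous polynomial of degree $m-1$. The shift of $\eta$ by $W$ preserves the volume, the dilations and the Schwartz class. The pair $(\Sigma,\eta)$ then contributes $2\pi$, so
\[
\Os V_0\,\ee^{-\ii\Phi_0}=\frac{2\pi M}{\sqrt{N_1}}\;\Os\prod_{i<i'}(y^\perp_i-y^\perp_{i'})^2\,\ee^{-\ii\phi}\,\dd y^\perp .
\]
For $N_1=1$ this is $2\pi M$. For even $m$ the polynomial $\phi$ is definite. With the regulator $\ee^{-|\phi|}$, homogeneity shows that the last integral is a phase factor times a positive number.

For $m=N_1=3$, use polar coordinates $(r,\theta)$ for $y^\perp$. The Vandermonde factor is $\frac12r^6\sin^23\theta$, and $\phi=\pm x\cos3\theta$ with $x=|a_1|r^3/\sqrt{54}$. In terms of Bessel functions,
\[
\int_0^{2\pi}\sin^23\theta\;\ee^{\ii x\cos3\theta}\dd\theta=\frac{2\pi J_1(x)}x,\qquad\int_0^\infty x^{2/3}J_1(x)\,\dd x=\frac23\int_0^\infty x^{-1/3}J_0(x)\,\dd x=\frac{2^{2/3}\,\Gamma(1/3)}{3\,\Gamma(2/3)} .
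\]
In the second formula the left side is regulated by a radial cutoff and integrated by parts, and the last equality is Weber's integral \cite[\S10.22]{DLMF}. Collecting the constants,
\[
\Os V_0\,\ee^{-\ii\Phi_0}=36\pi\,\Gamma(1/3)^2\,|a_1|^{-8/3}\,M\ne0 .
\]

\end{document}
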